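\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf Identification of Counterfactuals\\ in Large Bayesian Games}
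\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many policy regimes must an observer see in order to predict equilibrium play, if she does not know what the players know?
In stable network games without dominant agents, we show that a number independent of the population and of the signals suffices.
Along any sequence of regimes, the sharp identified set for the next outcome is wider than $\eps$ at most $N(\eps)$ times, even when payoffs and information are both unknown and nonparametric.
On a fixed network, the best possible $\log N(\eps)$ is of order $\eps^{-2}$, up to a logarithm.
In large linear-quadratic-Gaussian games with moderate interactions, order $\eps^{-2}$ experiments are necessary and sufficient to identify all counterfactuals simultaneously within $\eps$, whatever the dimension of the signals.
Without experiments, an explicit forecast of equilibrium second moments in these games has bounded total squared error over an infinite horizon.
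\end{abstract}

\section{Introduction}

Consider an econometrician who has watched a population play an incomplete-information game under several policies and is asked about a new one.
The agents' information stays the same when policy changes, but she has never seen it.
She can only report the set of outcomes that are compatible with her data.
This paper asks whether that set becomes small, and how much policy variation this takes.

The question matters because one regime is not enough.
\citet{miyashita} shows that the outcome of a linear-quadratic-Gaussian (LQG) game identifies a one-dimensional canonical information structure.
He also points out that the canonical and the true structure may part ways once a tax rate changes, and accordingly obtains a one-sided bound on counterfactual welfare.
A tax authority would like to know that further experience closes the gap.

There are two reasons to doubt that it does.
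With $n$ heterogeneous agents, exponentially many policies are far apart from one another, so a new policy need not resemble any old one.
Moreover, the data give the distribution of actions in each regime separately, and do not show how actions in different regimes move together.
With no bound on the dimension of signals, each new policy might draw on information that the agents have never used before.

We study network games with strongly concave payoffs and arbitrary information.
The interaction weights are known, each agent has influence of order $1/n$ on any other, and the game satisfies a standard stability condition.
Our results come in three steps, and none of their constants depends on $n$ or on the signals.

First, counterfactuals are identified from boundedly many regimes.
Theorem~\ref{thm_main} shows that, along \emph{any} sequence of regimes, the identified set for the next outcome is wider than $\eps$ on at most $N(\eps)$ dates.
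The econometrician need not know the payoff functions, the distribution of shocks, or the way policy enters payoffs.
Consequently, within any menu of policies, trying at most $N(\eps)$ of them determines the effects of all the others up to $\eps$.
On a fixed network, $N(\eps)=\exp(O(\eps^{-2}\log(1/\eps)))$, and Proposition~\ref{prop_lower} shows that only the logarithm could be removed.

Second, the LQG model is exponentially easier.
Theorem~\ref{thm_lqg} constructs $O(\eps^{-2})$ experiments after which all Gaussian information structures that fit the data behave alike, up to $\eps$, in every game with moderate interactions.
This order is optimal.
Polynomially many experiments cover all stable games, including those with strong strategic substitutes.
In this sense the information structure itself is identified, to the extent that it matters for behavior.

Lastly, point forecasts in linear-quadratic games need no experiments.
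Theorem~\ref{thm_fc} gives a closed-form forecast of any equilibrium second moment.
Its squared errors, summed over any infinite sequence of moderate regimes, are bounded by a constant.

Section~\ref{sec_model} describes the model and Section~\ref{sec_eq} its equilibria.
Section~\ref{sec_id} contains the identification results, and Section~\ref{sec_conc} discusses their limits.
Proofs are in the appendices.

\paragraph{Related literature.}
Besides \citet{miyashita}, the closest work is \citet{bbm}.
Building on Bayes correlated equilibrium \citep{bm2013,bm2016}, they describe the sharp counterfactual prediction in finite games by linear inequalities, holding latent information fixed.
We study the same kind of set, and we use their idea of treating an agent's actions in several games as her signal.
They characterize the set for given data, whereas we show that it must shrink as regimes accumulate.
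We know of no earlier bound of this kind that is uniform over populations and information structures.

Estimation under weak assumptions on information is developed by \citet{stz} and \citet{mr}.
\citet{cs} point-identify the effects of policies that keep a publicly observed payoff component within its observed support; we need no support condition.
\citet{libgober} recovers information structures from belief data.
\citet{gpr} show that no finite family of information structures approximates all others uniformly over zero-sum games, which suggests that uniform results require a restriction on the class of games.

Several tools are borrowed.
Our stability conditions and the variational argument for uniqueness follow \citet{ui}, \citet{po} and \citet{mu}.
Sampled games come from \citet{po}, and the sampling of spectra from graph limit theory \citep{lovasz}.
The count in Theorem~\ref{thm_main} is an exact-data version of the eluder dimension of \citet{rvr}.
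Expansions in higher-order expectations appear in \citet{samet} and \citet{gm}.
Theorem~\ref{thm_lqg} adapts principal components of a Gramian \citep{moore} and residual error estimates \citep{binev} from model reduction.
The orthogonality argument in Theorem~\ref{thm_fc} is standard in online linear prediction \citep[see][]{clw}.

\section{Model}\label{sec_model}

Fix $M\ge1$, $\rho\in(0,1)$ and integers $q,k\ge1$.
The letters $C$ and $c$ denote positive constants that depend only on these four numbers and may change between lines.
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product of random variables.
For a list of $m$ random variables, $\|X\|_m=(\frac1m\sum_l\|X_l\|^2)^{1/2}$.

\subsection{Payoff Structure}

The agents are $i\in[n]=\{1,\dots,n\}$, with $n$ arbitrary.
A \emph{regime} $g=(p,w)$ consists of policy instruments $p_i\in[-1,1]^q$ for each agent and a network $w$ with
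\begin{equation}\label{eq_dense}
w_{ii}=0,\qquad |w_{ij}|\le M.
\end{equation}
Put $W=w/n$.
Agent $i$ chooses $x_i$ in a closed interval $\cA_i\ni0$, possibly unbounded, and faces the local aggregate $y_i=(Wx)_i$.
In the state of the world $\omega$, drawn from a probability space $\Omega$, her payoff is $\int_0^{x_i}f_i(z,y_i,\omega;p_i)\,dz$.

\begin{assumption}\label{asm_pay}
Each $f_i$ is measurable in $\omega$ and uniformly Lipschitz in $x$, with some finite constant.
There is a random variable $\ell_i$ with $\|\ell_i\|\le M$ such that $|f_i(0,0,\omega;p)|\le\ell_i(\omega)$ and
\begin{gather*}
(x-x')\bigl(f_i(x,y,\omega;p)-f_i(x',y,\omega;p)\bigr)\le-(x-x')^2,\\
|f_i(x,y,\omega;p)-f_i(x,y',\omega;p')|\le|y-y'|+\ell_i(\omega)\,|p-p'|_\infty .
\end{gather*}
\end{assumption}

\begin{assumption}\label{asm_stable}
Every regime satisfies $\lambda(W)\le\rho$, where one of the following two cases is maintained throughout.
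\begin{enumerate}[\rm(a)]
\item $\lambda(V)=\|V\|_\op$.
\item $\lambda(V)$ is the largest eigenvalue of $(V+V^\top)/2$, and $f_i(x,y,\omega;p)-y$ does not depend on $y$.
\end{enumerate}
\end{assumption}

Case (a) allows payoffs to depend nonlinearly on the aggregate.
Case (b) allows strong strategic substitutes.

\begin{example}[Market Competition]
We add heterogeneity to the market studied by \citet{miyashita}.
Firm $i$ sells at the price $\theta-\frac1n\sum_{j\ne i}x_j$, pays the share $\tau_i\in[1-\rho,1]$ of its revenue in tax, and has a smooth cost $c_i(x,\omega)$ with $c_i''\ge1$.
Then $p_i=1-\tau_i$, $w_{ij}=-p_i$ for $j\neq i$, and $f_i=y+p_i\theta-c_i'(x,\omega)$.
The assumptions hold if $c_i''$ is bounded and $\|\theta\|+\|c_i'(0,\cdot)\|\le M$.
\end{example}

\subsection{Information Structure}

Agent $i$'s information is an arbitrary $\sigma$-field $\cF_i$ of events, and $\E_i=\E[\,\cdot\mid\cF_i]$.
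A random vector $\theta$ on $\Omega$ records the part of the state that appears in the data.
It may be constant, and other payoff shocks may be unobserved.
An \emph{environment} $\cE$ consists of $\Omega$, $\theta$ and $(\cA_i,f_i,\cF_i)_{i\in[n]}$.
It does not change with the regime.

\subsection{Strategy and Equilibrium}

A strategy $X_i$ is a square-integrable, $\cF_i$-measurable random variable with values in $\cA_i$.
Let $B_i(p,Y)$ be the strategy that maximizes agent $i$'s expected payoff, given the instrument $p$ and a random aggregate $Y\in L^2$.
A profile $X$ is an \emph{equilibrium} of the regime $(p,w)$ if
\[
X_i=B_i(p_i,Y_i)\quad\text{for all }i,\qquad\text{where } Y=WX .
\]
Its \emph{outcome} is the joint law of $(\theta,X)$.

\section{Equilibrium Analysis}\label{sec_eq}

The first lemma gives well-posedness.
It also applies to any list of agents, possibly with repetitions, who interact through an auxiliary matrix.

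\begin{lemma}\label{lem_stab}
Best responses are well defined, and the following statements hold.
\begin{enumerate}[\rm(i)]
\item Let $j_1,\dots,j_m$ be agents and let $V$ be an $m\times m$ matrix with $\lambda(V)\le r<1$.
If $X_l=B_{j_l}(p_l,Y_l)$ and $X'_l=B_{j_l}(p'_l,Y'_l)$ for every $l$, then
\[
(1-r)\|X-X'\|_m\le\|(Y-Y')-V(X-X')\|_m+M\max_l|p_l-p_l'|_\infty .
\]
\item Each regime has a unique equilibrium.
It satisfies $\|X_i\|,\|Y_i\|\le K$ for all $i$, where $K$ depends only on $M$ and $\rho$.
\end{enumerate}
\end{lemma}

For $\bj=(j_1,\dots,j_m)\in[n]^m$, write $X_\bj=(X_{j_l})_{l\le m}$.
Define the \emph{sampled network} and the \emph{sampling error} of the equilibrium by
\[
V=\Bigl(\frac{w_{j_lj_{l'}}}{m}\Bigr)_{l,l'\le m},\qquad e(g,\cE,\bj)=\|Y_\bj-VX_\bj\|_m .
\]

\begin{lemma}\label{lem_sample}
Fix $g$ and $\cE$, draw $\bj$ uniformly from $[n]^m$, and let $\rho'=(1+\rho)/2$.
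Then $\E_\bj\, e(g,\cE,\bj)^2\le C/m$ and $\P_\bj(\lambda(V)>\rho')\le C/m$.
\end{lemma}

The sampling error is a function of the regime and its outcome.
It is therefore observable, and this is what makes it useful for identification.

\section{Identification of Counterfactuals}\label{sec_id}

\subsection{Data and Hypothesis}

The econometrician knows the law of $\theta$.
She observes a set $\cD$ of regimes together with their outcomes in the true environment.
An environment is \emph{consistent} with $\cD$ if it has the same law of $\theta$ and the same outcome in each of these regimes.

To compare two environments at a regime $g$, take $\bj\in[n]^k$ and consider all couplings of the two laws of $(\theta,X_\bj,Y_\bj)$ in which the two copies of $\theta$ are equal.
Set
\[
\delta_\bj=\inf\bigl(\|X_\bj-X'_\bj\|_k^2+\|Y_\bj-Y'_\bj\|_k^2\bigr)^{1/2},\qquad
d_k(g;\cE,\cE')=n^{-k}\sum_{\bj\in[n]^k}\delta_\bj .
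\]
Thus $d_k$ is the Wasserstein distance between the predictions for $k$ named agents, averaged over the names.
For instance, it controls average volatility $\frac1n\sum_i\E X_i^2$, which differs between the two environments by at most $2Kd_k$.

\begin{definition}
The \emph{width} $\Delta(g\mid\cD)$ of the identified set at $g$ is the supremum of $d_k(g;\cE',\cE'')$ over all environments $\cE',\cE''$ consistent with $\cD$.
\end{definition}

Table~\ref{tab} lists the assumptions behind each result.

\begin{table}[ht]
\caption{Hypotheses and conclusions}\label{tab}
\centering\small
\begin{tabular}{|l|llll|}\hline
 & Regimes & Payoffs & Information & Object\\\hline
Theorem~\ref{thm_main} & any sequence & unknown & arbitrary & next identified set\\
Theorem~\ref{thm_lqg} & designed & linear-quadratic & Gaussian & all identified sets\\
Theorem~\ref{thm_fc} & any moderate sequence & linear-quadratic & arbitrary & point forecasts\\\hline
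\end{tabular}
\end{table}

\subsection{Identification from Policy Variation}

\begin{theorem}\label{thm_main}
Let $\eps\in(0,\frac12]$.
For every $n$, every true environment and every sequence of regimes $g_1,g_2,\dots$,
\[
\#\{t:\Delta(g_t\mid g_1,\dots,g_{t-1})>\eps\}\le N(\eps):=\exp\bigl(C\eps^{-4}\log(1/\eps)\bigr).
\]
If the regimes share one network, we may take $N(\eps)=\exp(C\eps^{-2}\log(1/\eps))$.
\end{theorem}

The proof looks at a random sample of about $\eps^{-2}$ agents.
A new regime may be far from every earlier one, but on most samples it looks like some earlier regime, which varies with the sample.
The data certify that the sampled agents were then close to an equilibrium of a small game among themselves.
This holds in every consistent environment, because the sampling error is observable.
Stability of the small game then forces these agents to behave now as they did then.

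\begin{corollary}
Let $\Gamma$ be any set of regimes.
\begin{enumerate}[\rm(i)]
\item Suppose that the econometrician keeps trying a regime in $\Gamma$ whose width exceeds $\eps$, as long as there is one.
She stops after at most $N(\eps)$ trials, with $\Delta(g\mid\cD)\le\eps$ for all $g\in\Gamma$.
\item For this $\cD$, let $\cE^*$ be the true environment $\cE$ with agent $i$'s information replaced by the vector of her equilibrium actions in the regimes of $\cD$.
These signals have dimension at most $N(\eps)$, and $d_k(g;\cE,\cE^*)\le\eps$ for all $g\in\Gamma$.
\item If regimes are drawn independently from a distribution with countable support, the width at date $t$ exceeds $\eps$ with probability at most $N(\eps)/t$.
\end{enumerate}
\end{corollary}

Part (ii) supplies a canonical information structure that remains approximately valid after every policy change.

\begin{example}[Continued]
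The authority can choose among exponentially many tax schedules, any two of which treat a quarter of the firms very differently.
It knows neither costs nor information.
Still, trying a number of schedules that does not grow with the market determines the output distributions under all of them, up to $\eps$ in $d_k$.
\end{example}

At this level of generality, an exponential bound cannot be avoided.

\begin{proposition}\label{prop_lower}
For all small $\eps$ and arbitrarily large $n$, there are an environment and a set $\Gamma$ of at least $\exp(c\eps^{-2})$ regimes on one network such that $\Delta(g\mid\Gamma\setminus\{g\})>\eps$ for every $g\in\Gamma$.
This holds even if payoffs are known and all payoff shocks are observed.
\end{proposition}

\begin{remark}
Condition \eqref{eq_dense} cannot be dropped.
Let $n=2m$.
Agent $a\le m$ observes and plays an independent standard normal $\theta_a$, and the other agents are uninformed.
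In regime $t\le m$, agent $m+a$ plays her expectation of $\rho X_{a+t}$, with $a+t$ taken modulo $m$, so that $\|W\|_\op=\rho$.
Revealing $\theta_{a+t}$ to each agent $m+a$ changes the outcome in regime $t$ only, and changes it by at least $\rho/2$.
Hence there are $n/2$ dates of width at least $\rho/2$.
\end{remark}

\subsection{Identification in the LQG Model}\label{sec_lqg}

Now suppose that $\cA_i=\R$ and $f_i=y+b_i\theta-x$, where $b_i\in[-1,1]$ is the instrument and $\theta\sim\mathcal N(0,1)$.
We use case (b) of Assumption~\ref{asm_stable}.
Equilibrium requires
\begin{equation}\label{eq_lq}
X_i=\E_iZ_i,\qquad Z_i=b_i\theta+(WX)_i ,
\end{equation}
and we call $Z_i$ agent $i$'s \emph{target}.
Known intercepts or a nonzero mean would only shift actions by known constants.
Signals are jointly Gaussian with $\theta$ and may have any dimension, even an infinite one.
Let $\Delta_G$ be the width when consistent environments are restricted to this class.
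Call a regime \emph{moderate} if $|w_{ij}|\le\rho$ for all $i,j$, as in the example.

\begin{theorem}\label{thm_lqg}
Let $\eps\in(0,\frac12]$.
\begin{enumerate}[\rm(i)]
\item If $n\ge\eps^{-C}$, a randomized two-stage design selects a set $\cD$ of at most $C\eps^{-2}$ moderate regimes with the following property.
For every true Gaussian information structure, with probability at least $1-\eps$,
\[
\Delta_G(g\mid\cD)\le\eps\quad\text{for all moderate regimes $g$ simultaneously.}
\]
\item If $n\ge\eps^{-C}$, such a design with at most $\eps^{-C}$ regimes achieves the same conclusion for all regimes $g$.
\item For every $R\ge1$ and every multiple $n$ of $4R$, some Gaussian information structure has the following property.
For any set $\cD$ of $R$ regimes, there is a moderate $g$ with $\Delta_G(g\mid\cD)\ge\rho/(16\sqrt R)$.
\end{enumerate}
\end{theorem}

The first stage is a single pilot game.
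A small random panel is arranged in chains, in which one agent guesses the state and each of the others guesses her neighbor's guess.
This reveals the covariances of a random sample of higher-order expectations.
In each second-stage game the panel plays as before, while everyone else guesses one principal component of those expectations.

The design works because the targets in all moderate games lie in one ellipsoid whose squared semi-axes have a bounded sum.
Hence $O(\eps^{-2})$ directions capture them all, however rich the signals are.
The panel's actions are the same in every experiment, which links the separately observed distributions.\footnote{These games have acyclic networks, so the scale of their weights does not affect what they reveal. We use small weights only to keep them moderate.}
The argument for part (ii) of the corollary also applies here.
It shows that, for $n\ge\eps^{-C}$, every Gaussian information structure is within $\eps$, in all moderate games, of one with $C\eps^{-2}$-dimensional signals.

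\subsection{Forecasting without Experiments}

Keep the payoffs in \eqref{eq_lq}, but allow arbitrary signals and any state with $\|\theta\|\le1$.
For moderate regimes $g=(b,w)$ and $g'=(b',w')$, let
\[
\kappa_i(g,g')=\Bigl[\Bigl(I-\frac{w\circ w'}{\rho n}\Bigr)^{-1}(b\circ b')\Bigr]_i ,
\]
where $\circ$ is the entrywise product.
Put $X_0=\theta$ and $\kappa_0=1$.
Fix $i\in[n]$ and $j\in\{0,\dots,n\}$, and let $v_t=\E[X_iX_j]$ in regime $g_t$.
With $\kappa_{st}=\kappa_i(g_s,g_t)\kappa_j(g_s,g_t)$, define $\hat v_1=0$ and
\[
\hat v_t=(\kappa_{st})_{s<t}^\top\,\bigl[(\kappa_{ss'})_{s,s'<t}\bigr]^{+}\,(v_s)_{s<t},
\]
where $+$ denotes the pseudoinverse.
The only outcome data used are the past values of this one moment.

\begin{theorem}\label{thm_fc}
For every information structure and every sequence of moderate regimes,
\[
\sum_{t=1}^\infty(\hat v_t-v_t)^2\le(1-\rho)^{-4}.
\]
\end{theorem}

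\begin{example}[Continued]
With $\cA_i=\R$, cost $x^2/2$ and $\|\theta\|\le1$, producer surplus per firm is $\frac1{2n}\sum_i\E X_i^2$.
By Jensen's inequality, averaging the firm-level forecasts predicts it with total squared error at most $\frac14(1-\rho)^{-4}$ over the entire future of tax reforms.
\end{example}

\section{Conclusion}\label{sec_conc}

In stable games without dominant agents, latent information can leave the next outcome substantially undetermined only a bounded number of times.
The LQG model admits an optimal and much smaller number of experiments.
These are identification results: they take outcome distributions as exactly known, and they require a known network.
Two quantitative questions remain open.
When networks vary, our bounds on $\log N(\eps)$ range from $\eps^{-2}$ to $\eps^{-4}\log(1/\eps)$.
We also do not know whether the count in Theorem~\ref{thm_main} is polynomial in the LQG model when regimes are not designed.

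\appendix

\section{Equilibria and Sampled Games}

\begin{proof}[Proof of Lemma~\ref{lem_stab}]
By concavity, a strategy $X$ is optimal against $(p,Y)$ if and only if
\[
\E[f_i(X,Y,\omega;p)(X'-X)]\le0\quad\text{for every strategy }X'.
\]
The strategies form a closed convex subset of $L^2$, on which $X\mapsto-f_i(X,Y,\omega;p)$ is Lipschitz and strongly monotone.
The projected gradient map with a small step is therefore a contraction, and its fixed point is the unique solution.
Taking $Y=0$ and $X'=0$ gives $\|B_i(p,0)\|\le M$.
Adding the optimality conditions for $X=B_i(p,Y)$ and $X'=B_i(p',Y')$ gives
\begin{equation}\label{eq_vi}
\|X-X'\|^2\le\bigl\langle X-X',\,f_i(X',Y,\omega;p)-f_i(X',Y',\omega;p')\bigr\rangle .
\end{equation}
In particular, $\|X-X'\|\le\|Y-Y'\|+M|p-p'|_\infty$.

(i) Let $\xi=X-X'$, and let $\gamma$ be the right side of the claim.
In case (a), the last inequality gives $\|\xi\|_m\le\|V\xi\|_m+\gamma\le r\|\xi\|_m+\gamma$.
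In case (b), averaging \eqref{eq_vi} over the list gives
\[
\|\xi\|_m^2\le\frac1m\sum_l\langle\xi_l,(V\xi)_l\rangle+\gamma\|\xi\|_m\le r\|\xi\|_m^2+\gamma\|\xi\|_m .
\]

(ii) For $t\in[0,1]$ and $h\in(L^2)^n$, consider the system $X=B(p,tWX+h)$.
By (i), it has at most one solution, and solutions are $(1-\rho)^{-1}$-Lipschitz in $h$.
It is solvable at $t=0$.
Suppose that it is solvable at $t$ for all $h$.
Since $\|W\|_\op\le M$, the contraction principle solves it at every $t'\in[0,1]$ with $M|t'-t|<1-\rho$.
Finitely many steps reach $t=1$.

Comparing the equilibrium with $X^0=B(p,0)$ through (i) gives $\|X-X^0\|_n\le M^2/(1-\rho)$.
Finally, $\|Y_i\|\le M\|X\|_n$ and $\|X_i\|\le M+\|Y_i\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_sample}]
Given $j_l=i$, the variable $(VX_\bj)_l$ is $1/m$ times a sum of $m-1$ independent $L^2$-valued terms.
Each has mean $Y_i$ and norm at most $MK$.
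Hence $\E_\bj e^2\le K^2/m^2+M^2K^2/m$.

For the second claim, take an integer $r\ge1$.
In case (a), let $\Psi(V)=\tr\,(V^\top V/\rho'^2)^r$.
In case (b), let
\[
\Psi(V)=\tr\varphi\Bigl(\frac{V+V^\top}2\Bigr),\qquad
\varphi(x)=\Bigl(\frac x{\rho'}\Bigr)^2\Bigl(\frac{x+M}{\rho'+M}\Bigr)^{2r}.
\]
In both cases, $\lambda(V)>\rho'$ implies $\Psi(V)\ge1$.
Since $\|W\|_\HS\le M$ and $\lambda(W)\le\rho$, we can choose $r$, depending only on $M$ and $\rho$, so that $\Psi(W)\le\frac12$.

Now $\Psi$ is a fixed linear combination of traces of products of $a\ge2$ factors, each equal to $V$ or $V^\top$.
Such a trace is the average, over $(l_1,\dots,l_a)\in[m]^a$, of a function of $(j_{l_1},\dots,j_{l_a})$ bounded by $M^a$.
When the $l$'s are distinct, the mean of this term is the same trace at $W$.
Terms with disjoint sets of $l$'s are independent.
Thus the bias and the variance are both at most $C/m$, and Chebyshev's inequality gives $\P_\bj(\Psi(V)\ge1)\le C/m$.
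\end{proof}

We also record three properties of the distance.
First, $\delta_\bj$ and $d_k$ satisfy the triangle inequality, by gluing couplings.
Second, $\delta_\bj\le3K$.
Third,
\begin{equation}\label{eq_mono}
d_1\le d_k\le d_m\qquad(1\le k\le m).
\end{equation}
Indeed, a coupling for $\bj\in[n]^m$ induces one for each of its $m$ cyclic windows of length $k$.
Their squared costs average to the original squared cost.
Each window is uniform on $[n]^k$ when $\bj$ is uniform, so Jensen's inequality gives \eqref{eq_mono}.

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm_main}}

Let $\cE$ be the true environment.
Take $\eta\in(0,\frac12]$ and $m=\max\{k,\lceil\eta^{-2}\rceil\}$.
For $\bj\in[n]^m$, let $V_t$ be the sampled network of $g_t=(p^t,w^t)$, and write $e_t(\cE')=e(g_t,\cE',\bj)$.
Sampling errors never exceed $(1+M)K$.

\medskip\noindent\emph{Step 1: few dates are often new.}
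The \emph{code} of $t$ at $\bj$ is obtained by rounding each of the following numbers down to a multiple of $\eta$:
the coordinates of $p^t_{j_l}$ for $l\le m$, the weights $w^t_{j_lj_{l'}}$ for $l,l'\le m$, and $e_t(\cE)$.
For a given $\bj$, there are at most $Q=(C/\eta)^{m^2+qm+1}$ codes.
With a common network, we may take $Q=(C/\eta)^{qm+1}$.

Call $t$ \emph{new} at $\bj$ if no earlier date has the same code at $\bj$.
At most $Q$ dates are new at each $\bj$, so $\sum_t\P_\bj(t\text{ is new})\le Q$ for uniform $\bj$.
Therefore all but at most $Q/\eta$ dates satisfy
\begin{equation}\label{eq_old}
\P_\bj(t\text{ is new})\le\eta .
\end{equation}

\medskip\noindent\emph{Step 2: the other dates have small width.}
Fix $t$ satisfying \eqref{eq_old}, and fix any $\cE'$ consistent with $g_1,\dots,g_{t-1}$.
Both are fixed before $\bj$ is drawn.
Consider a sample at which $t$ is not new and $\lambda(V_t)\le\rho'$.
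Choose $s<t$ with the same code.
Since $\cE$ and $\cE'$ have the same outcome at $g_s$,
\begin{equation}\label{eq_obs}
e_s(\cE')=e_s(\cE)\le e_t(\cE)+\eta .
\end{equation}

Let $\cE''$ be either $\cE$ or $\cE'$, and let $(X^s,Y^s)$ and $(X^t,Y^t)$ be its equilibria at $g_s$ and $g_t$.
They are defined on one probability space, and
\[
(Y^t_\bj-Y^s_\bj)-V_t(X^t_\bj-X^s_\bj)
=(Y^t_\bj-V_tX^t_\bj)-(Y^s_\bj-V_sX^s_\bj)+(V_t-V_s)X^s_\bj .
\]
Equality of codes gives $\|V_t-V_s\|_\op\le\eta$ and $|p^t_{j_l}-p^s_{j_l}|_\infty\le\eta$.
By \eqref{eq_obs}, the right side of the display has norm at most $e_t(\cE'')+e_t(\cE)+(1+K)\eta$.
Lemma~\ref{lem_stab}(i) and $\|V_t\|_\op\le M$ now yield
\[
\|X^t_\bj-X^s_\bj\|_m+\|Y^t_\bj-Y^s_\bj\|_m\le C\bigl(e_t(\cE'')+e_t(\cE)+\eta\bigr).
\]
The law of $(\theta,X^s_\bj,Y^s_\bj)$ is the same in $\cE$ and $\cE'$.
By the triangle inequality, the distance between $\cE$ and $\cE'$ at $g_t$ therefore satisfies
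\[
\delta_\bj\le C\bigl(e_t(\cE')+e_t(\cE)+\eta\bigr).
\]

This bound no longer involves $s$, and by Lemma~\ref{lem_sample} its mean over $\bj$ is at most $C\eta$.
The excluded samples have probability at most $\eta+C/m$, and on them $\delta_\bj\le3K$.
Hence $d_k(g_t;\cE,\cE')\le d_m(g_t;\cE,\cE')\le C\eta$.
Since $\cE'$ was arbitrary, the width at $g_t$ is at most $2C\eta$.
Taking $\eta$ to be a small constant multiple of $\eps$ makes the width at most $\eps$ and gives $Q/\eta\le N(\eps)$. \hfill\emph{Q.E.D.}

\begin{proof}[Proof of the corollary]
In (i), every trial is counted by the theorem.
In (ii), each agent's strategy at a regime in $\cD$ remains feasible, and hence optimal, with the coarser information.
Thus $\cE^*$ is consistent with $\cD$.
In (iii), the probabilities sum over $t$ to at most $N(\eps)$.
They are nonincreasing in $t$, because discarding the first observation can only increase the width.
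\end{proof}

\subsection{Proof of Proposition~\ref{prop_lower}}

Let $\theta=(\theta_1,\dots,\theta_m)$ be standard normal, and let $n$ be a multiple of $2m$.
Half of the agents are \emph{sources}, divided into $m$ equal groups.
A source in group $a$ observes $\theta_a$, has $\cA_i=\R$ and $f_i=y+p_i\theta_a-x$, and puts no weight on others.
The remaining agents are \emph{responders}.
Each puts weight $w_{ij}=\rho$ on every source and zero on every responder, and has
\[
\cA_i=[0,\infty),\qquad f_i=y-\gamma-x,\qquad \gamma=\frac{\rho}{4\sqrt m}\sqrt{\frac2\pi}.
\]
A responder thus plays $(\E_iY_i-\gamma)_+$.
Both cases of Assumption~\ref{asm_stable} hold.

For $h\in\{-1,1\}^m$, regime $g_h$ sets $p_i=h_a$ in group $a$.
A responder's aggregate is then $\rho T_h/(2\sqrt m)$, where $T_h=h\cdot\theta/\sqrt m$.
By Hoeffding's inequality, at most a fraction $2e^{-m/8}$ of the vectors $h'$ satisfy $|h\cdot h'|>m/2$.
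Greedy selection therefore gives at least $\frac12e^{m/8}$ vectors with $|h\cdot h'|\le m/2$ for all distinct pairs.
Let $\Gamma$ consist of their regimes.

In the true environment, responders are uninformed and always play zero.
In the alternative $\cE_h$, they observe $\sgn T_h$.
At $g_{h'}$ they then have
\[
\E_iY_i=2\gamma\,\frac{h\cdot h'}m\,\sgn T_h .
\]
So they play zero at every other regime of $\Gamma$, whereas at $g_h$ they play $\gamma$ with probability $\frac12$.
By \eqref{eq_mono},
\[
\Delta(g_h\mid\Gamma\setminus\{g_h\})\ge\frac{\gamma}{2\sqrt2}=\frac{\rho}{8\sqrt{\pi m}}.
\]
Take $m=\lfloor\rho^2/(256\eps^2)\rfloor$. \hfill\emph{Q.E.D.}

\subsection{Proof of Theorem~\ref{thm_lqg}}

A \emph{word} is a finite sequence $u=(j_1,\dots,j_l)$ of agents, with $l\ge0$.
Define
\[
F_u=\E_{j_1}\cdots\E_{j_l}\theta,\qquad \nu(u)=(1-\rho)\rho^ln^{-l}.
\]
Then $\|F_u\|\le1$, and $\nu$ is a probability distribution on words.

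\begin{lemma}\label{lem_word}
Consider \eqref{eq_lq} with any information structure.
In a moderate regime $g$, we have $Z_i=\sum_u\nu(u)\alpha^g_i(u)F_u$, where, with $j_0=i$,
\[
\alpha_i^g(u)=\frac{w_{j_0j_1}\cdots w_{j_{l-1}j_l}\,b_{j_l}}{(1-\rho)\rho^l},\qquad|\alpha_i^g(u)|\le\frac1{1-\rho}.
\]
In any regime and for any $\eps\in(0,\frac12]$, $Z_i$ is within $\eps$ of a sum $\sum_u\nu(u)\alpha(u)F_u$ with $|\alpha|\le\eps^{-C}$.
\end{lemma}

\begin{proof}
The first claim follows by iterating $Z_i=b_i\theta+\frac1n\sum_jw_{ij}\E_jZ_j$.
The remainder shrinks by the factor $\rho$ at each step.

For the second, define $(TX)_i=\E_i(WX)_i$ on strategy profiles and let $\beta_i=b_i\E_i\theta$, so that $(I-T)X=\beta$ in equilibrium.
We have $\|T\|_\op\le M$, and the quadratic form of $T$ is at most $\rho\|\cdot\|_n^2$.
With $\tau=(1-\rho)/(1+M)^2$, the operator $S=I-\tau(I-T)$ therefore satisfies
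\[
\|S\|_\op^2\le1-2\tau(1-\rho)+\tau^2(1+M)^2=1-\tau(1-\rho).
\]
Put $X^{(L)}=\tau\sum_{j<L}S^j\beta$.
Since $X-X^{(L)}=S^LX$, some $L$ with $1\le L\le C\log(1/\eps)$ makes $b_i\theta+(WX^{(L)})_i$ lie within $\eps$ of $Z_i$ for every $i$.
The binomial formula gives $X^{(L)}=\sum_{l<L}\pi_lT^l\beta$ with $0\le\pi_l\le L$.
Expanding in words yields coefficients bounded by $L(M/\rho)^L/(1-\rho)\le\eps^{-C}$.
\end{proof}

We prove (i) and (ii) together, with error $C\eps$; rescaling $\eps$ then gives the statements.
Let $\Lambda=(1-\rho)^{-1}$ for (i), and let $\Lambda=\eps^{-C}$, as in Lemma~\ref{lem_word}, for (ii).

We work in the Gaussian Hilbert space spanned by $\theta$ and the centered signals.
Each $\E_i$ acts on it as an orthogonal projection, and by Lemma~\ref{lem_word} it contains all targets and equilibrium actions.
Write $F\otimes F$ for the operator $v\mapsto\langle F,v\rangle F$, and define
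\[
A=\sum_u\nu(u)\,F_u\otimes F_u,\qquad\Phi(S)=\frac1n\sum_i\E_iS\,\E_i .
\]
The map $\Phi$ preserves the order $\preceq$ and does not increase the Hilbert--Schmidt norm.
Splitting off the first letter of a word gives
\begin{equation}\label{eq_gram}
A=(1-\rho)\,\theta\otimes\theta+\rho\,\Phi(A).
\end{equation}
We will also use that $0\preceq S\preceq S'$ implies $\|S\|_\HS\le\|S'\|_\HS$.

\medskip\noindent\emph{Step 1: the panel.}
Set $D=\lceil\Lambda^2/\eps^2\rceil$, $\zeta=\eps^2/D^2$ and $m=\lceil3/(\eps\zeta^2)\rceil$.
Draw words $u_1,\dots,u_m$ independently from $\nu$.
Let $J$ be the set of their letters, and let $\hat A=\frac1m\sum_rF_{u_r}\otimes F_{u_r}$.

The mean of $\|A-\hat A\|_\HS^2$ is at most $1/m$.
The total length of the words exceeds $m_0=3m/((1-\rho)\eps)$ with probability at most $\eps/3$.
Given a total length of at most $m_0$, some letter is repeated with probability at most $m_0^2/n$.
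Suppose that $n\ge3m_0^2/\eps$, a threshold that is at most $\eps^{-C}$.
Then, with probability at least $1-\eps$,
\[
\|A-\hat A\|_\HS\le\zeta,\qquad\text{all letters are distinct,}\qquad|J|\le\eps n .
\]
Fix such a draw.
The rest of the argument is deterministic.

\medskip\noindent\emph{Step 2: the experiments.}
For each nonempty sampled word $(j_1,\dots,j_l)$, the pilot sets $b_{j_l}=1$ and $w_{j_1j_2}=\dots=w_{j_{l-1}j_l}=\rho$.
All other parameters are zero.
Agent $j_1$ then plays $(\rho/n)^{l-1}F_u$.
Hence the pilot reveals the Gram matrix of $\theta,F_{u_1},\dots,F_{u_m}$.
Let $\cL$ be their span and $P$ the projection onto $\cL$.

Let $(G_a)$ be an orthonormal family of eigenvectors of $\hat A$ spanning the eigenspaces with eigenvalue above $1/D$, and let $\Pi$ project onto their span.
There are fewer than $D$ of them, since $\tr\hat A\le1$.
Each is a linear combination of the $F_{u_r}$, with coefficients computed from the pilot.
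In experiment $a$, the panel keeps its pilot parameters.
Every $i\notin J$ receives weights on $\theta$ and on the heads of the chains that make her target a known positive multiple of $G_a$.
A small multiple keeps the regime moderate.
This experiment reveals the Gram matrix of
\[
\theta,\ F_{u_1},\dots,F_{u_m},\ (\E_iG_a)_{i\notin J}.
\]
At most $D$ regimes are used in all.

Let primes refer to any consistent Gaussian information structure.
By the pilot, there is a linear isometry $U:\cL\to\cL'$ with $U\theta=\theta'$ and $UF_{u_r}=F'_{u_r}$.
By experiment $a$, for $i,j\notin J$ we can write
\begin{equation}\label{eq_dec}
\E_iG_a=P\E_iG_a+r_{ia},\qquad
\E'_iUG_a=UP\E_iG_a+r'_{ia},\qquad
\langle r_{ia},r_{ja}\rangle=\langle r'_{ia},r'_{ja}\rangle,
\end{equation}
with $r_{ia}\perp\cL$ and $r'_{ia}\perp\cL'$.
Inner products between residuals from different experiments are not observed.
The next step shows that, across agents, they are small on average.

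\medskip\noindent\emph{Step 3: residuals are nearly uncorrelated.}
Let $\Xi_a=\frac1n\sum_{i\notin J}r_{ia}\otimes r_{ia}$, define $\Xi'_a$ likewise, and put $P^\perp=I-P$.
Since $G_a\otimes G_a\preceq D\hat A$, we have $\Xi_a\preceq D\,P^\perp\Phi(\hat A)P^\perp$.
Since $P^\perp\theta=0$ and $P^\perp\hat A=0$, equation \eqref{eq_gram} gives $\rho P^\perp\Phi(A)P^\perp=P^\perp(A-\hat A)P^\perp$.
Thus $\|P^\perp\Phi(\hat A)P^\perp\|_\HS\le\zeta+\zeta/\rho$.
Moreover, $\|\Xi_a\|_\HS^2=n^{-2}\sum_{i,j\notin J}\langle r_{ia},r_{ja}\rangle^2$.
By \eqref{eq_dec},
\begin{equation}\label{eq_xi}
\|\Xi'_a\|_\HS=\|\Xi_a\|_\HS\le2D\zeta/\rho .
\end{equation}

\medskip\noindent\emph{Step 4: transferring an equilibrium.}
Take any counterfactual regime $g$, moderate in case (i), and let $X,Y,Z$ refer to its equilibrium in the true structure.
For a unit vector $v$ with $\Pi v=0$, we have $\langle v,Av\rangle\le1/D+\zeta\le2/D$.
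Lemma~\ref{lem_word} and the Cauchy--Schwarz inequality give $|\langle Z_i,v\rangle|\le\eps+\Lambda\langle v,Av\rangle^{1/2}\le3\eps$.
Hence $\|Z_i-\Pi Z_i\|\le3\eps$.
Define
\[
\tilde Y_i=\Pi Z_i-b_i\theta,\qquad\tilde X_i=\E_i\Pi Z_i,\qquad
\tilde Y'_i=U\tilde Y_i,\qquad\tilde X'_i=\E'_iU\Pi Z_i .
\]
Then $\|X_i-\tilde X_i\|\le3\eps$ and $\|Y_i-\tilde Y_i\|\le3\eps$.
Also, $\tilde X'_i$ is the best response to $\tilde Y'_i$ in the primed structure.

Write $\Pi Z_i=\sum_az_{ia}G_a$, so that $\sum_az_{ia}^2\le C$.
For $i\notin J$, \eqref{eq_dec} gives
\[
\tilde X_i=P\tilde X_i+r_i,\qquad\tilde X'_i=UP\tilde X_i+r'_i,\qquad
r_i=\sum_az_{ia}r_{ia},\quad r'_i=\sum_az_{ia}r'_{ia}.
\]
Let $\Xi=\frac1n\sum_{i\notin J}r_i\otimes r_i$ and define $\Xi'$ likewise.
By Cauchy--Schwarz, $\Xi\preceq C\sum_a\Xi_a$ and $\Xi'\preceq C\sum_a\Xi'_a$.
So \eqref{eq_xi} implies
\begin{equation}\label{eq_xi2}
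\|\Xi\|_\HS,\ \|\Xi'\|_\HS\le CD^2\zeta=C\eps^2 .
\end{equation}
For every $i$,
\[
\tilde Y'_i-(W\tilde X')_i
=UP\bigl(\tilde Y_i-(W\tilde X)_i\bigr)
-\frac1n\sum_{j\notin J}w_{ij}r'_j
-\frac1n\sum_{j\in J}w_{ij}\bigl(\tilde X'_j-UP\tilde X_j\bigr).
\]
The three terms have norms at most $3(1+M)\eps$, $M\|\Xi'\|_\op^{1/2}$ and $C|J|/n$, respectively.
Each is at most $C\eps$.
By Lemma~\ref{lem_stab}(i), the primed equilibrium at $g$ satisfies
\[
\|X'-\tilde X'\|_n+\|Y'-\tilde Y'\|_n\le C\eps .
\]

\medskip\noindent\emph{Step 5: comparing laws.}
It remains to couple $(\theta,\tilde X_\bj,\tilde Y_\bj)$ with its primed version for $\bj\in[n]^k$.
Tuples that meet $J$ have probability at most $k\eps$ and bounded cost.

For any other tuple, the variables $(\theta,P\tilde X_\bj,\tilde Y_\bj)$ lie in $\cL$ and have the same law as their images under $U$.
Couple them identically.
The residual vectors $(r_{j_l})_l$ and $(r'_{j_l})_l$ are centered Gaussian and independent of $\cL$ and $\cL'$, respectively.
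Let $\Sigma$ and $\Sigma'$ be their covariance matrices.
Their diagonals agree, because conditional expectations are projections:
\[
\|\tilde X'_i\|^2=\langle\tilde X'_i,U\Pi Z_i\rangle=\langle P\tilde X_i,\Pi Z_i\rangle=\|\tilde X_i\|^2\qquad(i\notin J).
\]
By \eqref{eq_xi2}, each off-diagonal entry of $\Sigma$ or $\Sigma'$ has average absolute value at most $C\eps^2$ over $\bj$, counting tuples that meet $J$ as zero.

Represent the two residual vectors as $\Sigma^{1/2}\xi$ and $\Sigma'^{1/2}\xi$, with one independent standard normal vector $\xi$.
The inequality of \citet[Lemma 4.1]{ps} states that, for positive semidefinite matrices, $\|\Sigma^{1/2}-\Sigma'^{1/2}\|_\HS^2\le\tr|\Sigma-\Sigma'|$.
The squared cost of the coupling is therefore at most $\sum_{l,l'}|\Sigma_{ll'}-\Sigma'_{ll'}|$, whose average is at most $C\eps^2$.

Together with Step 4 and Jensen's inequality, this shows that the true and primed structures are within $C\eps$ in $d_k$ at $g$.
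Both $g$ and the primed structure were arbitrary, which proves (i) and (ii).

\medskip\noindent\emph{Step 6: the lower bound.}
Let $m=2R$.
Half of the agents are sources, in $m$ equal groups.
Group $a$ observes $\theta+\eta_a$, where $\theta,\eta_1,\dots,\eta_m$ are independent standard normal variables.
The other agents are responders and observe nothing, so they play zero in every regime.

Given $R$ regimes, let $\mathcal N_i$ be the subspace of $\operatorname{span}(\eta_1,\dots,\eta_m)$ orthogonal to responder $i$'s $R$ targets.
Then $\dim\mathcal N_i\ge m/2$.
Let each responder observe $\mathcal N_i$.
Her best response in the observed regimes is still zero, so this Gaussian structure is consistent with the data.

Now consider a regime in which sources have $b_j=1$ and put no weight on others, so that group $a$ plays $(\theta+\eta_a)/2$.
Responder $i$ has $b_i=0$ and puts weight $\rho h_{ia}$ on each source in group $a$, where $h_{ia}=\pm1$, and zero weight on responders.
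In the alternative structure she plays $\rho/(4m)$ times the projection of $\sum_ah_{ia}\eta_a$ onto $\mathcal N_i$.
Averaged over the signs, the squared norm of this projection is $\dim\mathcal N_i$.
Suitable signs therefore give
\[
\|X'_i\|\ge\frac\rho{4m}\sqrt{\frac m2}=\frac\rho{8\sqrt R}
\]
for every responder, whereas $X_i=0$.
The regime is moderate, and $d_k\ge d_1\ge\rho/(16\sqrt R)$. \hfill\emph{Q.E.D.}

\subsection{Proof of Theorem~\ref{thm_fc}}

Suppose first that $j\ge1$.
In $L^2(\nu\otimes\nu)$, define
\[
\phi_t(u,u')=\alpha_i^{g_t}(u)\,\alpha_j^{g_t}(u'),\qquad\mu(u,u')=\langle\E_iF_u,\E_jF_{u'}\rangle .
\]
Lemma~\ref{lem_word} gives $v_t=\langle\phi_t,\mu\rangle$, with $\|\mu\|\le1$ and $\|\phi_t\|\le(1-\rho)^{-2}$.
Summing a Neumann series gives
\[
\sum_u\nu(u)\alpha_i^g(u)\alpha_i^{g'}(u)=\frac{\kappa_i(g,g')}{1-\rho},
\]
so $\langle\phi_s,\phi_t\rangle$ is a fixed multiple of $\kappa_{st}$.
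Hence $\hat v_t=\langle\bar\phi_t,\mu\rangle$, where $\bar\phi_t$ is the projection of $\phi_t$ onto the span of $\phi_1,\dots,\phi_{t-1}$.

The vectors $\phi_t-\bar\phi_t$ are mutually orthogonal and have norm at most $(1-\rho)^{-2}$.
Bessel's inequality yields
\[
\sum_t(v_t-\hat v_t)^2=\sum_t\langle\phi_t-\bar\phi_t,\mu\rangle^2\le(1-\rho)^{-4}.
\]
For $j=0$, the same argument applies in $L^2(\nu)$ with $\phi_t=\alpha_i^{g_t}$ and $\mu(u)=\langle\E_iF_u,\theta\rangle$. \hfill\emph{Q.E.D.}

\begin{thebibliography}{99}\small

\bibitem[Bergemann et~al.(2022)]{bbm}
Bergemann, D., B. Brooks and S. Morris (2022). Counterfactuals with latent information. \emph{American Economic Review} 112, 343--368.

\bibitem[Bergemann and Morris(2013)]{bm2013}
Bergemann, D. and S. Morris (2013). Robust predictions in games with incomplete information. \emph{Econometrica} 81, 1251--1308.

\bibitem[Bergemann and Morris(2016)]{bm2016}
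Bergemann, D. and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11, 487--522.

\bibitem[Binev et~al.(2011)]{binev}
Binev, P., A. Cohen, W. Dahmen, R. DeVore, G. Petrova and P. Wojtaszczyk (2011). Convergence rates for greedy algorithms in reduced basis methods. \emph{SIAM Journal on Mathematical Analysis} 43, 1457--1472.

\bibitem[Canen and Song(2020)]{cs}
Canen, N. and K. Song (2020). A decomposition approach to counterfactual analysis in game-theoretic models. arXiv:2010.08868.

\bibitem[Cesa-Bianchi et~al.(1996)]{clw}
Cesa-Bianchi, N., P. Long and M. Warmuth (1996). Worst-case quadratic loss bounds for prediction using linear functions and gradient descent. \emph{IEEE Transactions on Neural Networks} 7, 604--619.

\bibitem[Gensbittel et~al.(2021)]{gpr}
Gensbittel, F., M. Peski and J. Renault (2021). Value-based distance between information structures. arXiv:2109.06656.

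\bibitem[Golub and Morris(2020)]{gm}
Golub, B. and S. Morris (2020). Expectations, networks, and conventions. arXiv:2009.13802.

\bibitem[Libgober(2025)]{libgober}
Libgober, J. (2025). Identifying wisdom (of the crowd): A regression approach. \emph{Journal of Political Economy Microeconomics} 3, 798--826.

\bibitem[Lov\'asz(2012)]{lovasz}
Lov\'asz, L. (2012). \emph{Large Networks and Graph Limits}. American Mathematical Society.

\bibitem[Magnolfi and Roncoroni(2023)]{mr}
Magnolfi, L. and C. Roncoroni (2023). Estimation of discrete games with weak assumptions on information. \emph{Review of Economic Studies} 90, 2006--2041.

\bibitem[Miyashita(2024)]{miyashita}
Miyashita, M. (2024). Identification of information structures in Bayesian games. arXiv:2403.11333.

\bibitem[Miyashita and Ui(2024)]{mu}
Miyashita, M. and T. Ui (2024). On the Pettis integral approach to large population games. arXiv:2403.17605.

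\bibitem[Moore(1981)]{moore}
Moore, B. (1981). Principal component analysis in linear systems: Controllability, observability, and model reduction. \emph{IEEE Transactions on Automatic Control} 26, 17--32.

\bibitem[Parise and Ozdaglar(2023)]{po}
Parise, F. and A. Ozdaglar (2023). Graphon games: A statistical framework for network games and interventions. \emph{Econometrica} 91, 191--225.

\bibitem[Powers and St{\o}rmer(1970)]{ps}
Powers, R. and E. St{\o}rmer (1970). Free states of the canonical anticommutation relations. \emph{Communications in Mathematical Physics} 16, 1--33.

\bibitem[Russo and Van~Roy(2013)]{rvr}
Russo, D. and B. Van Roy (2013). Eluder dimension and the sample complexity of optimistic exploration. \emph{Advances in Neural Information Processing Systems} 26.

\bibitem[Samet(1998)]{samet}
Samet, D. (1998). Iterated expectations and common priors. \emph{Games and Economic Behavior} 24, 131--141.

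\bibitem[Syrgkanis et~al.(2017)]{stz}
Syrgkanis, V., E. Tamer and J. Ziani (2017). Inference on auctions with weak assumptions on information. arXiv:1710.03830.

\bibitem[Ui(2016)]{ui}
Ui, T. (2016). Bayesian Nash equilibrium and variational inequalities. \emph{Journal of Mathematical Economics} 63, 139--146.

\end{thebibliography}
\end{document}
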